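\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}

\begin{document}
\title{A short proof of keplerian shear for Chacon transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boos and Saussol proved that the family of Chacon maps with $d$ columns and, at each step, one or two spacers chosen by a fair coin exhibits keplerian shear when $d\geq 7$ is odd. Their proof goes through a local limit theorem.

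We give an elementary proof, valid for every $d\geq3$ and every non-atomic law of the spacer sequence. It shows that from any sequence of times tending to infinity one can extract a subsequence along which all the maps of the family are mixing, with countably many exceptions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(\Omega,\mu,T)$ be a probability preserving system and let $\I$ be its $\sigma$-algebra of invariant sets. In the terminology of Thomine \cite{Th}, the system exhibits \emph{keplerian shear} when
\begin{equation}\label{shear}
\E_\mu\big(\overline{f_1}\,f_2\circ T^n\big)\xrightarrow[n\to\infty]{}
\E_\mu\Big(\overline{\E_\mu(f_1|\I)}\,\E_\mu(f_2|\I)\Big)
\qquad\text{for all } f_1,f_2\in L^2(\mu).
\end{equation}
For an ergodic system this is strong mixing. A non-ergodic system may satisfy \eqref{shear} even if none of its ergodic components is mixing, because different components may fail to mix at different times.

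Boos and Saussol \cite{BS} gave an example of this kind whose components are variants $T_\alpha$ of Chacon's transformation \cite{Ch}. The parameter is a sequence $\alpha\in\{1,2\}^\N$: at step $k$ the tower is cut into $d$ columns and $\alpha_k$ spacers are inserted. They prove \eqref{shear} for the map $(\alpha,x)\mapsto(\alpha,T_\alpha x)$ when $d\geq7$ is odd and the $\alpha_k$ are independent and uniform. Their argument uses a local limit theorem for return times, obtained from transfer operators and complex cones. It also needs moderate deviations, a comparison of variances, and measure estimates for three sets of bad parameters.

We reprove their theorem without these tools. Instead of computing the correlation at time $n$, we only compare it with the correlation at time $n+2$, which suffices when $T_\alpha^2$ is ergodic. We make the comparison in a tower whose height is a fixed fraction of $n$. Only two return times to its base are then involved, and the triangle inequality bounds their characteristic functions. The outcome is that $T_\alpha$ is mixing along $(n_i)$ whenever the ratio of $n_i$ to a tower height $h_{m_i}$, with $m_i\to\infty$, has an irrational limit. After extracting a subsequence this holds for all but countably many $\alpha$, so no measure has to be estimated. The argument is qualitative: it gives neither the local limit theorem nor the correlation rate of \cite{BS}.

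Several ingredients come from earlier work. Correlations are expanded over return times, and the laws of these times are computed recursively, by Park and Park \cite{PP} and in \cite{BS}. The closest antecedent of our method is the paper of Janvresse, Prikhod'ko, de la Rue and Ryzhikov \cite{JPRR} on the classical Chacon map ($d=3$, $\alpha_k\equiv1$). For that map, our recursion and contraction inequality appear in their Theorem~3.3 and in the proof of their Lemma~4.3. They also deduce mixing from approximate invariance in their Lemma~5.3, and our Proposition~\ref{mixing} is an analogue of the second half of their Proposition~5.6. Their proof relies on the symmetry and unimodality of the return time laws and on a joining argument. We replace these by one application of Parseval's identity, which allows the spacers to vary, and we add the countability argument that yields shear. No result of these papers is used below.

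Section~\ref{sec:chacon} defines the maps and states the theorem. Section~\ref{sec:returns} studies the return times, and Section~\ref{sec:except} describes two countable sets of parameters to be discarded. The theorem is proved in Section~\ref{sec:shear}.

\section{Chacon transformations}\label{sec:chacon}

Fix an integer $d\geq3$, and let $\N=\{0,1,2,\dots\}$ and $X=\{1,2\}^\N$. For $\alpha\in X$ put
\[
\kappa_\alpha=1+\sum_{k\geq0}\alpha_kd^{-(k+1)},\qquad Y_\alpha=[0,\kappa_\alpha),
\]
and let $\lambda_\alpha$ be the normalized Lebesgue measure on $Y_\alpha$.

\begin{definition}[The map $T_\alpha$]
Tower $0$ has the single level $[0,1)$. To build tower $k+1$, cut tower $k$ into $d$ columns of equal width, numbered $0,\dots,d-1$ from left to right. Above column $d-2$ put $\alpha_k$ spacers, namely the leftmost unused intervals of length $d^{-(k+1)}$ in $[1,\kappa_\alpha)$. Then stack each column on top of the preceding one. The map $T_\alpha$ translates each level of each tower, except the top one, onto the level above it.
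\end{definition}

This is the map of \cite[Definition 2.1]{BS}. It is injective, preserves $\lambda_\alpha$, and is invertible modulo a null set. Tower $k$ has base $A_k=[0,d^{-k})$ and top $[1-d^{-k},1)$. Its height $h_k=h_k^\alpha$ satisfies $h_0=1$ and $h_{k+1}=dh_k+\alpha_k$, so that
\begin{equation}\label{heights}
d^{-k}h_k^\alpha\xrightarrow[k\to\infty]{}\kappa_\alpha .
\end{equation}
Its levels $T_\alpha^bA_k$, $0\leq b<h_k$, are the $d$-adic intervals of length $d^{-k}$ that partition $[0,d^{-k}h_k)$. In particular, the indicators of the levels of all the towers span a dense subspace of $L^2(\lambda_\alpha)$. Column $p$ of tower $k$ starts at height $s_k(p)$ in tower $k+1$, where
\[
s_k(p)=ph_k\quad(0\leq p\leq d-2),\qquad s_k(d-1)=(d-1)h_k+\alpha_k .
\]
Thus
\begin{equation}\label{columns}
A_k=\bigsqcup_{p=0}^{d-1}T_\alpha^{s_k(p)}A_{k+1}.
\end{equation}

Given a Borel probability measure $\eta$ on $X$, define
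\[
\Omega=\{(\alpha,x):\alpha\in X,\ x\in Y_\alpha\},\qquad
d\mu=d\lambda_\alpha(x)\,d\eta(\alpha),\qquad
T(\alpha,x)=(\alpha,T_\alpha x).
\]

\begin{theorem}[Keplerian shear]\label{main}
If $d\geq3$ and $\eta$ has no atom, then $(\Omega,\mu,T)$ exhibits keplerian shear.
\end{theorem}

The main theorem of \cite{BS} is the case where $d\geq7$ is odd and $\eta$ is the uniform product measure.

\section{Distribution of the return times}\label{sec:returns}

In this section $\alpha$ is fixed and we write $\lambda=\lambda_\alpha$. We denote by $\T$ the unit circle in $\mathbb C$ and by $dz$ its Haar probability measure.

\begin{definition}[Return times]
For $x\in A_k$, let $0=t^k_0(x)<t^k_1(x)<\cdots$ be the times $n\geq0$ at which $T_\alpha^nx\in A_k$. The characteristic function of the $\ell$-th return time is
\[
\chi^k_\ell(z)=\frac1{\lambda(A_k)}\int_{A_k}z^{t^k_\ell(x)}\,d\lambda(x),\qquad z\in\T.
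\]
\end{definition}

A point of $A_k$ reaches the top of tower $k$ after $h_k-1$ steps. It then lies in $[1-d^{-j},1-d^{-(j+1)})$ for some $j\geq k$, that is, at the top of one of the columns $0,\dots,d-2$ of tower $j$. From there it goes to $A_j\subset A_k$, either directly or through $\alpha_j\leq2$ spacers. Hence all the return times are finite, and
\begin{equation}\label{range}
\ell h_k\leq t^k_\ell\leq \ell(h_k+2).
\end{equation}

\subsection{Correlations}

If $B$ is a union of levels of tower $k$, let $F_B(z)=\sum_b z^b$, where $b$ runs over the heights of these levels. By Parseval's identity,
\begin{equation}\label{parseval}
\lambda(A_k)\int_\T|F_B|^2\,dz=\lambda(B)\leq1 .
\end{equation}

\begin{lemma}[Expansion of correlations]\label{correl}
Let $B$ and $C$ be unions of levels of tower $k$, and let $n\geq h_k$. Then
\[
\lambda(B\cap T_\alpha^{-n}C)=\lambda(A_k)\sum_{\ell\geq0}\int_\T z^{-n}\,\overline{F_B(z)}\,F_C(z)\,\chi^k_\ell(z)\,dz,
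\]
and the term of index $\ell$ vanishes unless
\begin{equation}\label{window}
\frac{n-h_k}{h_k+2}\leq\ell\leq\frac{n+h_k}{h_k}.
\end{equation}
\end{lemma}

\begin{proof}
By additivity we may assume that $B=T_\alpha^bA_k$ and $C=T_\alpha^cA_k$ are single levels. Put $w=n+b-c$, so that $0\leq n-h_k<w<n+h_k$. Then
\[
\lambda(B\cap T_\alpha^{-n}C)=\lambda(A_k\cap T_\alpha^{-w}A_k)
=\sum_{\ell\geq0}\lambda(t^k_\ell=w)
=\lambda(A_k)\sum_{\ell\geq0}\int_\T z^{-w}\chi^k_\ell(z)\,dz .
\]
By \eqref{range}, the equality $t^k_\ell=w$ is possible only if \eqref{window} holds.
\end{proof}

\subsection{Decay of the characteristic functions}

For $z\in\T$ set
\[
M_\ell(z)=\sup_{k\geq0}|\chi^k_\ell(z)|\leq1,\qquad
\rho(z)=\frac{d-2+\max\big(|1+z|,|1+z^2|\big)}{d}\leq1 .
\]
The function $\rho$ is continuous, and $\rho(z)<1$ unless $z^2=1$.

\begin{lemma}[Contraction]\label{contraction}
Let $\ell\in\N$. If $d\mid\ell$, then $M_\ell\leq M_{\ell/d}$. Otherwise
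\[
M_\ell\leq\rho\,\max\big(M_{\lfloor\ell/d\rfloor},M_{\lceil\ell/d\rceil}\big).
\]
\end{lemma}

\begin{proof}
Let $y\in A_{k+1}$. By \eqref{columns}, the orbit of $y$ visits $A_k$ exactly $d$ times during each passage through tower $k+1$, and at no other time. If the visits are numbered from $0$, then visit number $du+q$, with $0\leq q<d$, occurs at time $t^{k+1}_u(y)+s_k(q)$.

For $0\leq p<d$ write $p+\ell=du_p+q_p$ with $0\leq q_p<d$. The point $T_\alpha^{s_k(p)}y$ is visit number $p$, and its $\ell$-th return is visit number $p+\ell$. Therefore
\[
t^k_\ell\big(T_\alpha^{s_k(p)}y\big)=t^{k+1}_{u_p}(y)+s_k(q_p)-s_k(p).
\]
Integrating over the $d$ pieces of \eqref{columns} gives
\begin{equation}\label{recursion}
\chi^k_\ell(z)=\frac1d\sum_{p=0}^{d-1}z^{s_k(q_p)-s_k(p)}\,\chi^{k+1}_{u_p}(z),
\qquad u_p\in\{\lfloor\ell/d\rfloor,\lceil\ell/d\rceil\}.
\end{equation}
If $d\mid\ell$, every $u_p$ equals $\ell/d$, and the first claim follows.

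Otherwise let $a\in\{1,\dots,d-1\}$ be the residue of $\ell$ modulo $d$. Two terms of \eqref{recursion} have the same $u_p$ and exponents that differ by $\alpha_k$:
\begin{itemize}
\item if $a\leq d-2$, the terms $p=0$ and $p=d-1-a$ have $u_p=\lfloor\ell/d\rfloor$, and their exponents are $ah_k$ and $ah_k+\alpha_k$;
\item if $a=d-1$, the terms $p=1$ and $p=d-1$, which are distinct since $d\geq3$, have $u_p=\lceil\ell/d\rceil$, and their exponents are $-h_k$ and $-h_k-\alpha_k$.
\end{itemize}
The sum of these two terms has modulus $|1+z^{\alpha_k}|\,|\chi^{k+1}_{u_p}(z)|$. The triangle inequality, applied to this sum and the other $d-2$ terms, gives the second claim.
\end{proof}

\begin{lemma}[Decay near an irrational]\label{decay}
Let $\theta>0$ be irrational. Then
\[
\varepsilon_L(\theta):=\max_{\ell\in\N,\ |\ell-d^L\theta|<1}\ \sup_{z\in\T}\,|1-z^2|\,M_\ell(z)\xrightarrow[L\to\infty]{}0 .
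\]
\end{lemma}

\begin{proof}
The continuous functions $|1-z^2|\rho(z)^N$ decrease to $0$ as $N\to\infty$, hence uniformly by Dini's theorem. It therefore suffices to find, for each $N$, an integer $L_N$ such that
\[
M_\ell\leq\rho^N\qquad\text{whenever } L\geq L_N \text{ and } |\ell-d^L\theta|<1 .
\]
Take $L_0=0$. Given $L_N$, choose $L_{N+1}>L_N$ with $d^{L_N-L_{N+1}}<\operatorname{dist}(d^{L_N}\theta,\Z)$.

Let $L\geq L_{N+1}$ and $|\ell-d^L\theta|<1$. The number $\ell/d^{L-L_N}$ is within $d^{L_N-L}$ of $d^{L_N}\theta$, so it is not an integer. Hence $\ell=d^v\ell'$ with $d\nmid\ell'$ and $0\leq v<L-L_N$, and we have $|\ell'-d^{L-v}\theta|<1$. Each $u\in\{\lfloor\ell'/d\rfloor,\lceil\ell'/d\rceil\}$ satisfies $|du-\ell'|\leq d-1$, and so $|u-d^{L-v-1}\theta|<1$. Since $L-v-1\geq L_N$, the induction hypothesis gives $M_u\leq\rho^N$. By Lemma~\ref{contraction}, $M_\ell\leq M_{\ell'}\leq\rho^{N+1}$.
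\end{proof}

\section{Exceptional parameters}\label{sec:except}

Two sets of parameters will be discarded:
\[
W=\{\alpha\in X:\alpha_k=2\text{ for all large }k\},\qquad
W_\tau=\{\alpha\in X:\tau/\kappa_\alpha\in\mathbb{Q}\}\quad(\tau>0).
\]
The set $W$ is countable. So is each $W_\tau$, because $\alpha\mapsto\kappa_\alpha$ is injective: if $\alpha$ and $\alpha'$ first differ at index $k$, then $|\kappa_\alpha-\kappa_{\alpha'}|\geq d^{-(k+1)}\big(1-\frac1{d-1}\big)>0$.

The next lemma is a form of Chacon's classical argument \cite{Ch}.

\begin{lemma}[Ergodicity of the square]\label{square}
If $\alpha\notin W$, then $T_\alpha^2$ is ergodic.
\end{lemma}

\begin{proof}
Let $E$ be a $T_\alpha^2$-invariant set of positive measure, and let $\delta>0$. By Lebesgue's density theorem, for every large $k$ some level $T_\alpha^bA_k$ has at most a proportion $\delta$ of its measure outside $E$. Take such a $k$ with $\alpha_k=1$.

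Each of the $d$ levels $T_\alpha^{b+s_k(p)}A_{k+1}$ then has at most a proportion $d\delta$ outside $E$. Their heights take both parities, since $s_k(1)-s_k(0)=h_k$ and $s_k(d-1)-s_k(d-2)=h_k+1$. By invariance, levels of tower $k+1$ whose heights have the same parity meet $E$ in the same proportion. So the bound $d\delta$ holds for every level of that tower. As $k$ can be arbitrarily large, $\lambda_\alpha(Y_\alpha\setminus E)\leq d\delta$. Since $\delta$ is arbitrary, $E$ has full measure.
\end{proof}

\section{Keplerian shear}\label{sec:shear}

\subsection{Mixing along a sequence in one fiber}

\begin{proposition}[Mixing criterion]\label{mixing}
Let $\alpha\notin W$. Let $n_i,m_i\to\infty$ be integers such that $n_i/h^\alpha_{m_i}$ converges to an irrational number $\theta$. Then for all $f,g\in L^2(\lambda_\alpha)$,
\[
\int\overline f\;g\circ T_\alpha^{n_i}\,d\lambda_\alpha\xrightarrow[i\to\infty]{}\int\overline f\,d\lambda_\alpha\int g\,d\lambda_\alpha .
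\]
\end{proposition}

\begin{proof}
Write $\lambda=\lambda_\alpha$. Let $B$ and $C$ be levels of two given towers, and put
\[
\Delta_i=\lambda(B\cap T_\alpha^{-n_i}C)-\lambda(B\cap T_\alpha^{-n_i-2}C).
\]
Fix $L$ with $d^L\theta>1$, and work in tower $k=m_i-L$. By \eqref{heights}, $n_i/h_k\to d^L\theta$ as $i\to\infty$. For large $i$ we thus have $n_i\geq h_k$, and $B$ and $C$ are unions of levels of tower $k$.

Apply Lemma~\ref{correl} with $n=n_i$ and with $n=n_i+2$. In both cases the bounds in \eqref{window} tend to $d^L\theta-1$ and $d^L\theta+1$, which are not integers. So for large $i$ only the two integers $\ell$ with $|\ell-d^L\theta|<1$ contribute, and
\[
\Delta_i=\lambda(A_k)\sum_{|\ell-d^L\theta|<1}\int_\T z^{-n_i}(1-z^{-2})\,\chi^k_\ell(z)\,\overline{F_B(z)}\,F_C(z)\,dz .
\]
The Cauchy--Schwarz inequality and \eqref{parseval} give $|\Delta_i|\leq2\varepsilon_L(\theta)$ for large $i$. Since $L$ can be arbitrarily large, Lemma~\ref{decay} shows that $\Delta_i\to0$.

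Let $U$ be the unitary operator $g\mapsto g\circ T_\alpha$ on $L^2(\lambda)$. We have proved that
\[
\langle f,U^{n_i}(I-U^2)g\rangle\longrightarrow0
\]
when $f$ and $g$ are indicators of levels. By linearity and density, this holds for all $f,g\in L^2(\lambda)$. The closure of the range of $I-U^2$ is $\ker(I-U^2)^\perp$, which by Lemma~\ref{square} is the space of functions of mean zero. Hence $\langle f,U^{n_i}g\rangle\to0$ whenever $g$ has mean zero. For constant $g$ the statement is trivial.
\end{proof}

\subsection{From the fibers to the whole system}

\begin{proof}[Proof of Theorem~\ref{main}]
For a function $f$ on $\Omega$ write $f^\alpha=f(\alpha,\cdot)$. Since $\eta$ has no atom, $\eta(W)=0$, so $T_\alpha$ is ergodic for almost every $\alpha$ by Lemma~\ref{square}. The $T$-invariant functions are therefore the functions of $\alpha$ alone, up to null sets, and $\E_\mu(f|\I)=\int f^\alpha d\lambda_\alpha$.

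Let $f_1,f_2\in L^2(\mu)$. The difference between the two sides of \eqref{shear} is $\int c_n\,d\eta$, where
\[
c_n(\alpha)=\int\overline{f_1^\alpha}\;f_2^\alpha\circ T_\alpha^n\,d\lambda_\alpha-\int\overline{f_1^\alpha}\,d\lambda_\alpha\int f_2^\alpha\,d\lambda_\alpha .
\]
Each $|c_n|$ is bounded by the $\eta$-integrable function $\alpha\mapsto\|f_1^\alpha\|_{L^2(\lambda_\alpha)}\|f_2^\alpha\|_{L^2(\lambda_\alpha)}$.

Take any sequence $n_i\to\infty$ and put $m_i=\lfloor\log_dn_i\rfloor$. After passing to a subsequence, we may assume that $n_i/d^{m_i}$ converges to some $\tau\in[1,d]$. This extraction does not depend on $\alpha$, and by \eqref{heights},
\[
\frac{n_i}{h^\alpha_{m_i}}\xrightarrow[i\to\infty]{}\frac{\tau}{\kappa_\alpha}\qquad\text{for every }\alpha\in X .
\]
Proposition~\ref{mixing} therefore applies to every $\alpha$ outside the countable set $W\cup W_\tau$, which is $\eta$-null. So $c_{n_i}\to0$ almost everywhere, and $\int|c_{n_i}|\,d\eta\to0$ by dominated convergence.

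Every sequence of times tending to infinity thus has a subsequence along which $\int|c_n|\,d\eta\to0$. Hence $\int|c_n|\,d\eta\to0$ as $n\to\infty$, and \eqref{shear} follows.
\end{proof}

\end{document}
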